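\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathfrak F}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{center}
\Large Dissipative solutions to the stochastic Euler equations\\
from a single weak limit
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Breit and Moyo that the
three-dimensional incompressible Euler equations with additive noise have
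global dissipative martingale solutions. Generalised Young measures form a
closed convex subset of a Hilbert space, and both the momentum equation and
the energy balance are affine in them. A solution is therefore obtained as a
weak limit of Galerkin approximations in a Hilbert space of progressively
measurable processes.

This solution exists on any given stochastic basis, requires no moments of the
initial law and satisfies the energy balance with equality. As a consequence,
weak-strong uniqueness in law follows without the Yamada--Watanabe
construction.
\end{abstract}

\section{Introduction}

We consider an ideal incompressible fluid on $\T=(\R/\mathbb Z)^3$ which is
driven by a random force. Its velocity $u$ and pressure $\pi$ obey
\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
\mathrm du&=-(\nabla u)u\dd t-\nabla\pi\dd t+\Phi\dd W,\\
\Div u&=0
\end{aligned}\right.
\end{equation}
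in $Q_\infty=(0,\infty)\times\T$, where $W$ is a cylindrical Wiener process
and $\Phi$ is a fixed Hilbert--Schmidt operator.

The theory of smooth solutions is local in time, see \cite{GHV}. For
$\Phi=0$, DiPerna and Majda \cite{DM} obtained global solutions by describing
the convective term through a generalised Young measure. Brenier, De Lellis
and Sz\'ekelyhidi \cite{BDS} showed that an energy inequality forces such a
solution to agree with a smooth one. Kim \cite{Kim} constructed
measure-valued solutions in the stochastic case. Breit and Moyo \cite{BM} then
introduced \emph{dissipative martingale solutions}, which satisfy a pathwise
energy inequality. Their main theorem states that these exist for every
initial law on $L^2_{\Div}(\T)$ with a finite moment of some order $p>2$.

The proof in \cite{BM} starts from martingale solutions of the Navier--Stokes
equations and establishes their tightness in a non-metrisable path space. It
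then changes the probability space by the Jakubowski--Skorokhod theorem,
identifies the martingales on the new space and transfers the energy
inequality to it. The same method underlies the related existence results of
Hofmanov\'a, Zhu and Zhu \cite{HZZ} and of Chaudhary \cite{Ch}.

The work closest to ours is that of Gess and Lasarzik \cite{GL}, who showed
that the probability space need not be changed. They treat bounded domains,
data with a moment of order $p>4$, and also transport noise. They first solve
the Navier--Stokes equations in a generalised sense, then pass to the inviscid
limit in an energy-variational inequality involving test processes, and
finally recover a defect measure from that inequality.

Our aim is to prove the theorem of \cite{BM} directly. For Galerkin
approximations $u_n$, It\^o's formula gives
\[
\|u_n(t)\|^2=\|u_n(0)\|^2+t\|\Pi_n\Phi\|_{L_2}^2+2\int_0^t(u_n,\Phi\dd W).
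\]
The left-hand side is linear in the Young measure of $u_n(t)$, and the
right-hand side is affine in $u_n$. The momentum equation has the same
structure. Both identities thus survive \emph{weak} convergence in all
variables, including $\omega$. We regard the pair (velocity, Young measure) at
each time as a point of a closed convex subset of a Hilbert space, and take
one weak limit in an $L^2$-space of progressively measurable processes. The
limit is automatically adapted, its concentration measure is already
disintegrated in time, and its energy is continuous. We need no viscous
problem, no time regularity of the approximations, no representation theorem
and no auxiliary notion of solution.

The individual tools are classical. Weak limits of progressively measurable
Galerkin approximations belong to the variational theory of stochastic
evolution equations \cite{KR}. Young measures which also record oscillations
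in $\omega$ were used for scalar conservation laws in \cite{BVW,DV} and for
fluids in \cite{GL}. The description of generalised Young measures as measures
on a compactification goes back to \cite{DM,AB}, and homogeneous coordinates
like ours appear in \cite{DDMM}. The continuous energy process in
Section~\ref{sec:limit} plays the role of the energy variable in \cite{HZZ}.
Our contribution is to combine these tools so that the whole construction
becomes one application of weak compactness. The argument relies on the noise
being additive. It does not address the convergence of Navier--Stokes
solutions, which is a separate corollary in \cite{BM} and a main concern of
\cite{GL}.

Section~\ref{sec:frame} sets up the Hilbert spaces, and
Section~\ref{sec:diss} contains the existence theorem and its proof.
Section~\ref{sec:ws}, which is not needed for existence, recovers the two
weak-strong uniqueness theorems of \cite{BM}.

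\section{Mathematical framework}\label{sec:frame}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\T)$, and $\Pi$ for the orthogonal projection onto $H=L^2_{\Div}(\T)$.
Let $(w_j)$ be an orthonormal basis of $H$ consisting of real Fourier modes,
and let $\Pi_n$ be the projection onto the span of $w_1,\dots,w_n$. Then
$\Pi_n\varphi\to\varphi$ in $C^1(\T)$ for all $\varphi\in C^\infty_{\Div}(\T)$.

\subsection{Generalised Young measures}

A generalised Young measure on $Q_T=(0,T)\times\T$ is a triple
$\V=(\nu_{t,x},\nu^\infty_{t,x},\lambda)$. Here $\nu_{t,x}$ is a measurable
family of probability measures on $\R^3$ with
$\int_{Q_T}\langle\nu_{t,x},|\xi|^2\rangle\dd x\dd t<\infty$, $\lambda$ is a
finite non-negative measure on $\overline Q_T$, and $\nu^\infty_{t,x}$ is a
$\lambda$-measurable family of probability measures on $\mathbb S^2$. We write
$\V\in Y_2^\loc(Q_\infty)$ if this holds for every $T$. If
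$\lambda=\lambda_t\otimes\mathcal L^1$, the energy and the convective term are
defined for a.a.\ $t$ by
\begin{align*}
E_t&=\frac12\int_{\T}\langle\nu_{t,x},|\xi|^2\rangle\dd x
      +\frac12\lambda_t(\T),\\
B_t(\varphi)&=\int_{\T}\langle\nu_{t,x},\xi\otimes\xi\rangle:\nabla\varphi\dd x
 +\int_{\T}\langle\nu^\infty_{t,x},\xi\otimes\xi\rangle:\nabla\varphi\dd\lambda_t.
\end{align*}

We compactify $\R^3$ by the hemisphere
\[
S=\{(a,b)\in\R\times\R^3:\ a^2+|b|^2=1,\ a\ge0\},\qquad
\iota(\xi)=\frac{(1,\xi)}{\sqrt{1+|\xi|^2}}.
\]
The map $\iota$ identifies $\R^3$ with $\{a>0\}$, and the equator $\{a=0\}$ is
$\mathbb S^2$. For a bounded Borel function $g$ on $\overline Q_T\times S$ put
\begin{equation}\label{eq:pair}
\begin{aligned}
{[\V,g]_T}={}&\int_{Q_T}\big\langle\nu_{t,x},(1+|\xi|^2)\,g(t,x,\iota(\xi))\big\rangle\dd x\dd t\\
&+\int_{\overline Q_T}\big\langle\nu^\infty_{t,x},g(t,x,0,\xi)\big\rangle\dd\lambda .
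\end{aligned}
\end{equation}
For continuous $g$ this is the usual pairing with an integrand of quadratic
growth and its recession function. These pairings define the weak* topology of
$Y_2^\loc(Q_\infty)$. We call a random $\V$ \emph{adapted} to $(\F_t)$ if
$[\V,g]_T$ is $\F_T$-measurable for all $T$ and all bounded Borel $g$. This
implies adaptedness as a random distribution, which is what \cite{BM} asks for.

Let $K=\T\times S$ and $Z=W^{-4,2}(\T\times\mathbb S^3)$. Since
$W^{4,2}\hookrightarrow C$ in dimension six, the separable Hilbert space $Z$
contains all finite measures $m$ on $K$, with $\|m\|_Z\le c\,|m|(K)$. We write
$m(g)$ for the action of $m$ on a function $g=g(x,a,b)$. Let $\mathcal C$ be
the set of all $(v,m)\in H\times Z$ such that
\begin{gather}
m(g)\ge0\quad\text{for all smooth $g$ with $g\geq0$ on $K$},\label{eq:C1}\\
m(\psi a^2)=\int_{\T}\psi\dd x,\quad
m(\psi ab)=\int_{\T}\psi v\dd x\quad\text{for all }\psi\in C^\infty(\T).\label{eq:C2}
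\end{gather}
Each condition defines a closed half-space or a closed affine subspace. Hence
\emph{$\mathcal C$ is closed and convex}. Non-negative distributions are
measures, so \eqref{eq:C1} says that $m$ is a non-negative measure carried by
$K$. By \eqref{eq:C2} its mass is $1+m(|b|^2)$. If $m$ depends measurably on a
parameter, then so does $m(g)$ for smooth $g$. By the monotone class theorem
the same holds for every bounded jointly measurable $g$.

A field $v\in H$ defines the measure $m[v]$ on $K$ given by
\[
m[v](g)=\int_{\T}(1+|v|^2)\,g(x,\iota(v))\dd x.
\]
Inserting the definition of $\iota$ gives
\begin{equation}\label{eq:mv}
\begin{gathered}
(v,m[v])\in\mathcal C,\qquad \|m[v]\|_Z\le c(1+\|v\|^2),\\
m[v](\psi\,b\otimes b)=\int_{\T}\psi\,v\otimes v\dd x.
\end{gathered}
\end{equation}
The map $v\mapsto m[v](g)$ is continuous on $H$ for each continuous $g$. As $Z$
is separable, $v\mapsto m[v]$ is therefore a Borel map from $H$ to $Z$.

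Conversely, curves in $\mathcal C$ give generalised Young measures.

\begin{lemma}\label{lem:dis}
Let $t\mapsto(v(t),m_t)\in\mathcal C$ be measurable on $[0,\infty)$, with
$m_t(|b|^2)$ locally essentially bounded. Then there is
$\V\in Y_2^\loc(Q_\infty)$ such that
\begin{equation}\label{eq:rep}
[\V,g]_T=\int_0^Tm_t(g(t,\cdot))\dd t
\end{equation}
for all $T$ and all bounded Borel $g$. It satisfies
$\lambda=\lambda_t\otimes\mathcal L^1$ with $\lambda_t(\T)$ locally essentially
bounded. For $\varphi\in C^1(\T)$ and a.a.\ $t$ we have
\begin{equation}\label{eq:mom}
\begin{gathered}
\langle\nu_{t,\cdot},\xi\rangle=v(t),\qquad
B_t(\varphi)=m_t(b\otimes b:\nabla\varphi),\\
\|v(t)\|^2\le 2E_t=m_t(|b|^2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By the disintegration theorem \cite[Theorem 2.28]{AFP}, a measure on a product
whose first marginal is locally finite is the integral, against this marginal,
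of a measurable family of probability measures on the second factor. We apply
this to two parts of $\mu=m_t\dd t$.

The measure $a^2\mu$ lives on $\{a>0\}\cong\R^3$, and by \eqref{eq:C2} its
$(t,x)$-marginal is Lebesgue measure. Its disintegration is $\nu_{t,x}$. The
restriction of $\mu$ to $\{a=0\}\cong\mathbb S^2$ has the marginal
$\lambda=\lambda_t\otimes\mathcal L^1$, where
$\lambda_t(A)=m_t(A\times\{a=0\})\le m_t(|b|^2)$. Its disintegration is
$\nu^\infty_{t,x}$.

Since $a^{-2}=1+|\xi|^2$ at the point $\iota(\xi)$, adding the two parts gives
\eqref{eq:rep}. The identities in \eqref{eq:mom} follow by taking
$g=\chi(t)\psi(x)ab$ and $g=\chi(t)\psi(x)\,b\otimes b$. The inequality is
Jensen's.
\end{proof}

\subsection{Stochastic analysis}

All stochastic bases $(\Omega,\F,(\F_t),\p)$ are complete and
right-continuous. Let $W$ be a cylindrical $(\F_t)$-Wiener process in a
separable Hilbert space $\mathfrak U$. Its paths are continuous in a Hilbert
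space $\mathfrak U_0$ into which $\mathfrak U$ has a Hilbert--Schmidt
embedding. We fix $\Phi\in L_2(\mathfrak U;L^2(\T))$, with Hilbert--Schmidt
norm $\|\Phi\|_{L_2}$, and refer to \cite{DZ} for It\^o's isometry and formula.

For a separable Hilbert space $X$, let $\LL(X)$ be the Hilbert space of
progressively measurable $X$-valued processes with
\[
\|f\|_{\LL}^2=\E\int_0^\infty e^{-t}\|f(t)\|_X^2\dd t<\infty.
\]
We use the two linear operators
\[
If(t)=\int_0^tf(s)\dd s,\qquad Mv(t)=\int_0^t(v(s),\Phi\dd W),
\]
both of which produce continuous adapted processes.

\begin{lemma}\label{lem:ops}
The operators $I:\LL(\R)\to\LL(\R)$ and $M:\LL(H)\to\LL(\R)$ are bounded, and
hence weakly continuous.
\end{lemma}

\begin{proof}
We have $e^{-t/2}If(t)=\int_0^te^{-(t-s)/2}\,e^{-s/2}f(s)\dd s$, so Young's
convolution inequality gives $\|If\|_\LL\le2\|f\|_\LL$. By It\^o's isometry and
Fubini's theorem,
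\[
\|Mv\|_\LL^2=\int_0^\infty e^{-t}\,\E\int_0^t\|\Phi^*v\|_{\mathfrak U}^2\dd s\dd t
\le\|\Phi\|_{L_2}^2\|v\|_\LL^2.\qedhere
\]
\end{proof}

\section{Dissipative solutions}\label{sec:diss}

We recall the notion of solution from \cite[Section 3]{BM}. Its path space is
\begin{gather*}
\mathcal X=H\times\mathcal X_u\times Y_2^\loc(Q_\infty)
\times C_\loc([0,\infty);\mathfrak U_0),\\
\mathcal X_u=C_\loc([0,\infty);W^{-4,2}_{\Div}(\T))\cap C_{w,\loc}([0,\infty);H).
\end{gather*}
The $\sigma$-field $\mathscr B_{\mathcal X}$ is generated by the Borel sets of
the Polish spaces appearing here, the evaluations $u\mapsto u(t)$, and a
countable separating family of continuous functions on $Y_2^\loc(Q_\infty)$.
It is thus generated by a continuous injection
$f:\mathcal X\to\R^{\mathbb N}$. In particular, it contains every compact set
$C$, because $C=f^{-1}(f(C))$.

\begin{definition}[Dissipative solution]\label{def:sol}
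Let $\Lambda$ be a Borel probability measure on $H$. A dissipative martingale
solution to \eqref{eq:euler} with initial law $\Lambda$ is a tuple
$((\Omega,\F,(\F_t),\p),u,\V,W)$ with the following properties.
\begin{enumerate}[(a)]
\item $(\Omega,\F,(\F_t),\p)$ is a stochastic basis.
\item $W$ is a cylindrical Wiener process on this basis.
\item $u$ is adapted, and a.s.\ its path lies in
$C_\loc([0,\infty);W^{-4,2}_{\Div}(\T))\cap L^\infty_\loc([0,\infty);H)$.
\item $\V$ is adapted. Almost surely $\V\in Y_2^\loc(Q_\infty)$ and
$\lambda=\lambda_t\otimes\mathcal L^1$, with
$\lambda_t\in L^\infty_{w^*}(0,T;\mathscr M^+(\T))$ for every $T$.
\item Almost surely $u(t,x)=\langle\nu_{t,x},\xi\rangle$ for a.a.\ $(t,x)$.
\item $u(0)$ has law $\Lambda$, and the law of $(u(0),u,\V,W)$ is a Radon
measure on $(\mathcal X,\mathscr B_{\mathcal X})$.
\item For every $\varphi\in C^\infty_{\Div}(\T)$ and $t\ge0$, almost surely
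\[
(u(t),\varphi)=(u(0),\varphi)+\int_0^tB_s(\varphi)\dd s+\int_0^t(\varphi,\Phi\dd W).
\]
\item With $E_{0^-}=\frac12\|u(0)\|^2$, almost surely for all $0\le s<t$
\[
E_{t^+}\le E_{s^-}+\frac{t-s}2\|\Phi\|_{L_2}^2+\int_s^t(u,\Phi\dd W).
\]
\end{enumerate}
\end{definition}

\begin{remark}
Since $\V$ determines $E_t$ only for a.a.\ $t$, the one-sided limits in (h)
are taken outside a null set of times.
\end{remark}

The first assertion of the following theorem is the main theorem of \cite{BM},
without the hypothesis that $\int_H\|w\|^p\dd\Lambda(w)<\infty$ for some $p>2$.

\begin{theorem}\label{thm:main}
For every Borel probability measure $\Lambda$ on $H$, equation
\eqref{eq:euler} has a dissipative martingale solution with initial law
$\Lambda$.

More precisely, let a stochastic basis, a cylindrical Wiener process $W$ on it
and an $\F_0$-measurable $H$-valued random variable $u_0$ be given. Then there
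is a solution with this basis, this Wiener process and $u(0)=u_0$. Almost
surely it satisfies
\begin{equation}\label{eq:eneq}
E_t=\frac12\|u_0\|^2+\frac t2\|\Pi\Phi\|_{L_2}^2+\int_0^t(u,\Phi\dd W)
\quad\text{for a.a. }t.
\end{equation}
\end{theorem}

The first assertion follows by applying the second to the \emph{canonical
basis}. This is $H\times C_\loc([0,\infty);\mathfrak U_0)$, with the product of
$\Lambda$ and Wiener measure and the usual augmentation of the filtration
generated by the coordinates $(u_0,W)$. We now prove the second assertion.

\subsection{A priori estimates}

Replace $\p$ by the probability measure proportional to $e^{-\|u_0\|}\p$. The
density is positive and $\F_0$-measurable, so this changes neither the null
sets, nor the Wiener property of $W$, nor stochastic integrals. Up to the end
of Section~\ref{sec:limit}, whose conclusions are almost sure statements, we
may therefore assume $\E\|u_0\|^4<\infty$.

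Consider the Galerkin equation in $\Pi_nH$,
\begin{equation}\label{eq:gal}
u_n(t)=\Pi_nu_0-\int_0^t\Pi_n\Div(u_n\otimes u_n)\dd s+\Pi_n\Phi W(t).
\end{equation}
Its drift is polynomial, so Picard iteration gives a continuous adapted
solution up to an explosion time. The drift is orthogonal to $u_n$, and
It\^o's formula yields
\begin{equation}\label{eq:ito}
\|u_n(t)\|^2=\|\Pi_nu_0\|^2+t\|\Pi_n\Phi\|_{L_2}^2+2Mu_n(t).
\end{equation}
Stopping at $\tau_R=\inf\{t:\|u_n(t)\|\ge R\}$ we obtain
\[
\E\|u_n(t\wedge\tau_R)\|^2\le\E\|u_0\|^2+t\|\Phi\|_{L_2}^2.
\]
Letting $R\to\infty$ excludes explosion and, by Fatou's lemma, gives the same
bound for $\E\|u_n(t)\|^2$. Thus $u_n$ is bounded in $\LL(H)$. By
Lemma~\ref{lem:ops}, the right-hand side of \eqref{eq:ito} is then bounded in
$\LL(\R)$. In view of \eqref{eq:mv}, the processes $m^n_t=m[u_n(t)]$ are
bounded in $\LL(Z)$.

\subsection{Compactness}

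Along a subsequence,
\[
(u_n,m^n)\rightharpoonup(u,m)\quad\text{in the Hilbert space }\LL(H\times Z).
\]
The processes with values in $\mathcal C$ a.e.\ form a closed convex, and hence
weakly closed, subset of this space. So $(u,m)\in\mathcal C$ a.e. We choose a
progressively measurable representative with values in $\mathcal C$ everywhere.

By \eqref{eq:mv}, equations \eqref{eq:gal} and \eqref{eq:ito} give, for
$j\le n$,
\begin{align*}
(u_n,w_j)&=(u_0,w_j)+I\big[m^n(b\otimes b:\nabla w_j)\big]+Mw_j,\\
m^n(|b|^2)&=\|\Pi_nu_0\|^2+t\|\Pi_n\Phi\|_{L_2}^2+2Mu_n.
\end{align*}
By Lemma~\ref{lem:ops}, every term involving $u_n$ or $m^n$ is the image of
$(u_n,m^n)$ under a bounded linear map into $\LL(\R)$. The other terms converge
strongly. Passing to the limit and using Fubini's theorem, we find that almost
surely, for all $j$ and a.a.\ $t$,
\begin{align}
(u(t),w_j)&=c_j(t):=(u_0,w_j)+\int_0^tm_s(b\otimes b:\nabla w_j)\dd s+Mw_j(t),
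\label{eq:lim1}\\
\tfrac12m_t(|b|^2)&=\mathcal E(t):=\tfrac12\|u_0\|^2+\tfrac t2\|\Pi\Phi\|_{L_2}^2+Mu(t).
\label{eq:lim2}
\end{align}
The processes $c_j$ and $\mathcal E$ are continuous and adapted.

\subsection{Concerning the limit}\label{sec:limit}

We discard a $\p$-null set and read off the properties in
Definition~\ref{def:sol}.

By \eqref{eq:lim2}, $m_t(|b|^2)$ is locally essentially bounded.
Lemma~\ref{lem:dis}, applied to each path of $(u,m)$, produces $\V$. It is
adapted by \eqref{eq:rep}, because $m$ is progressively measurable. This proves
(d) and (e).

By \eqref{eq:mom}, \eqref{eq:lim1} and \eqref{eq:lim2} we have
$\sum_{j\le N}c_j(t)^2\le2\mathcal E(t)$ for every $N$ and a.a.\ $t$. By
continuity this holds for all $t$. We may therefore redefine
\[
u(t)=\sum_jc_j(t)w_j\qquad\text{for every }t\ge0.
\]
This changes $u$ only on a $\p\otimes\mathcal L^1$-null set, so (e) and $Mu$
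are unaffected. Now $u$ is adapted, $u(0)=u_0$ and $\|u(t)\|^2\le2\mathcal E(t)$
for all $t$. Its coordinates are continuous, so it is weakly continuous in $H$.
It is continuous in $W^{-4,2}$ because $H$ embeds compactly there. This proves
(c).

By \eqref{eq:mom} and the definition of $c_j$, (g) holds for $\varphi=w_j$. It
extends to $\varphi\in C^\infty_{\Div}(\T)$, since $\Pi_n\varphi\to\varphi$ in
$C^1$ and $|B_s(\varphi)|\le2E_s\|\nabla\varphi\|_\infty$.

Finally, \eqref{eq:mom} and \eqref{eq:lim2} give $E_t=\mathcal E(t)$ for
a.a.\ $t$, which is \eqref{eq:eneq}. (One can arrange this for every $t$ by
taking $\nu_{t,x}=\delta_{u(t,x)}$ and
$\lambda_t=(2\mathcal E(t)-\|u(t)\|^2)\dd x$ at the exceptional times.) As
$\mathcal E$ is continuous and $\mathcal E(0)=E_{0^-}$, we have
$E_{t^+}=E_{t^-}=\mathcal E(t)$ for all $t\geq0$. Now (h) follows from
$\|\Pi\Phi\|_{L_2}\le\|\Phi\|_{L_2}$.

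\subsection{Concerning the law}

We return to the original measure $\p$. Only the Radon property in (f) is
left, and it follows from the local boundedness of $\mathcal E$. For a sequence
$R=(R_N)$ of positive numbers, let $\mathcal X_R\subset\mathcal X$ be defined
by $\lambda=\lambda_t\otimes\mathcal L^1$ and the bounds
\[
\sup_{t\le N}\|u(t)\|^2\le R_N,\qquad
\operatorname*{ess\,sup}_{t\le N}2E_t\le R_N\qquad(N\in\mathbb N).
\]
We claim that $\mathcal X_R$ is a Polish space.

On bounded subsets of $H$ the weak topology is that of $W^{-4,2}$. So the
component $u$ ranges over a closed subset of $C_\loc([0,\infty);W^{-4,2})$,
with the induced topology. Through \eqref{eq:pair} and disintegration, the
component $\V$ ranges over the non-negative measures $\mu$ on
$[0,\infty)\times K$ for which $a^2\mu$ has marginal $\mathrm dx\dd t$ and the
time marginal of $\mu$ is at most $(1+R_N)\mathcal L^1$ on each $[0,N]$. This
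set is compact and metrisable under vague convergence. Since no time slice
carries mass, the vague topology on it is that of $Y_2^\loc(Q_\infty)$. The
claim follows.

Let $\Omega_R$ be the event that $2\mathcal E\le R_N$ on $[0,N]$ for all $N$.
Its probability is arbitrarily close to one for suitable $R$. On $\Omega_R$ the
map $U=(u_0,u,\V,W)$ takes values in $\mathcal X_R$, and it is Borel because
the $c_j(t)$ and the pairings \eqref{eq:rep} are measurable. Hence $U$ is
$\mathscr B_{\mathcal X}$-measurable. Every finite Borel measure on a Polish
space is inner regular by compact sets \cite[Theorem 17.11]{Ke}. Applying this
to the law of $U$ on $\Omega_R$, and letting $\p(\Omega_R)\to1$, we get
\[
\p(U\in A)=\sup\{\p(U\in C):\ C\subset A\text{ compact}\}
\quad\text{for all }A\in\mathscr B_{\mathcal X}.
\]
This proves (f) and Theorem~\ref{thm:main}.\qed

\section{Weak-strong uniqueness}\label{sec:ws}

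In this section we assume $\Phi=\Pi\Phi$, as is implicit in the energy equality
for strong solutions in \cite[Section 4]{BM}. For general $\Phi$ one has to
read $\|\Pi\Phi\|_{L_2}$ in (h). Otherwise the slack in (h) could be spent on a
spatially uniform, isotropic concentration measure, which is invisible in (g).

\begin{definition}
A strong solution up to a stopping time $\mathfrak t$ is a process $v$ such
that $v(\cdot\wedge\mathfrak t)$ is adapted, has continuous paths in
$H\cap C^1(\T)$, and almost surely
\[
v(t)=v(0)-\int_0^t\Pi\big[(\nabla v)v\big]\dd s+\Phi W(t)
\qquad\text{for }t\le\mathfrak t.
\]
\end{definition}

The definition in \cite{BM} also imposes a moment bound, which we do not need.

\subsection{Pathwise weak-strong uniqueness}

The proof below is the relative energy argument of \cite{BDS,BM}. The
stochastic integrals in it cancel, so it can be carried out path by path.

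\begin{theorem}\label{thm:path}
Let $(u,\V)$ be a dissipative martingale solution. Let $v$ be a strong solution
up to $\mathfrak t$ with the same basis, Wiener process and initial value
$u_0$. Then almost surely $u(t)=v(t)$ for $t\le\mathfrak t$, and
$\V=(\delta_v,0,0)$ on $(0,\mathfrak t)\times\T$.
\end{theorem}

\begin{proof}
Let $J_N$ be convolution with the Fej\'er kernel on $\T$. Then
$J_Nw_j=\theta_{N,j}w_j$, where $0\le\theta_{N,j}\le1$ and only finitely many
$\theta_{N,j}$ are non-zero. The $J_N$ are contractions converging strongly to
the identity, both on $H$ and on $C^1(\T)$. The scalar It\^o product rule,
applied to $(u,J_Nv)=\sum_j\theta_{N,j}(u,w_j)(v,w_j)$, gives up to time
$\mathfrak t$
\begin{align*}
\mathrm d(u,J_Nv)={}&\Big[B_t(J_Nv)-\big((\nabla v)v,J_Nu\big)
+\sum_j\theta_{N,j}\|\Phi^*w_j\|_{\mathfrak U}^2\Big]\dd t\\
&+\big(J_N(u+v),\Phi\dd W\big).
\end{align*}
Put $D(t)=B_t(v)-((\nabla v)v,u)$. Letting $N\to\infty$, by dominated
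convergence for ordinary and stochastic integrals, we obtain the first of the
relations
\begin{align*}
(u,v)&=\|u_0\|^2+t\|\Phi\|_{L_2}^2+Mu+Mv+ID,\\
\tfrac12\|v\|^2&=\tfrac12\|u_0\|^2+\tfrac t2\|\Phi\|_{L_2}^2+Mv,\\
E_t&\le\tfrac12\|u_0\|^2+\tfrac t2\|\Phi\|_{L_2}^2+Mu .
\end{align*}
The second is It\^o's formula in $H$. The third holds for a.a.\ $t$ by (h) with
$s=0$. Hence the relative energy
\[
F(t)=E_t-(u,v)+\tfrac12\|v\|^2
=\tfrac12\int_{\T}\langle\nu_{t,x},|\xi-v|^2\rangle\dd x+\tfrac12\lambda_t(\T)
\]
satisfies $F\le-ID$ for a.a.\ $t<\mathfrak t$. Since $u$ and $v$ are
solenoidal, $((\nabla v)u,v)=((\nabla v)v,v)=0$. Therefore
\[
D(t)=\int_{\T}\langle\nu_{t,x},(\xi-v)\otimes(\xi-v)\rangle:\nabla v\dd x
+\int_{\T}\langle\nu^\infty_{t,x},\xi\otimes\xi\rangle:\nabla v\dd\lambda_t,
\]
and $|D|\le2\|\nabla v\|_\infty F$. Gronwall's lemma, applied to each path,
gives $F=0$ for a.a.\ $t<\mathfrak t$. This identifies $\V$, and $u=v$ at all
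times up to $\mathfrak t$ by weak continuity.
\end{proof}

\subsection{Weak-strong uniqueness in law}

In \cite{BM} the two solutions are coupled by means of regular conditional
probabilities. We compare both with the solution of Theorem~\ref{thm:main},
which is a function of the data.

\begin{theorem}
Let $(u^1,\V^1)$ be a dissipative martingale solution on a basis $\Omega^1$
with Wiener process $W^1$. Let $u^2$ be a strong solution up to a deterministic
time $T$ on a basis $\Omega^2$ with Wiener process $W^2$. If $u^1(0)$ and
$u^2(0)$ have the same law $\Lambda$, then $(u^1,\V^1)$ and
$(u^2,(\delta_{u^2},0,0))$ have the same law on the time interval $[0,T]$.
\end{theorem}

\begin{proof}
Let $(u,\V)$ be the solution from Theorem~\ref{thm:main} on the canonical basis
$\Omega$. The maps $\Theta^i=(u^i(0),W^i):\Omega^i\to\Omega$ preserve the
measure and pull $\F_t$ back into $\F^i_t$. Composition with them commutes with
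stochastic integration, as one sees on simple integrands. Hence
$(u,\V)\circ\Theta^i$ is a dissipative martingale solution on $\Omega^i$ with
data $u^i(0)$ and $W^i$. By Theorem~\ref{thm:path},
\[
(u,\V)\circ\Theta^2=(u^2,(\delta_{u^2},0,0))\quad\text{on }[0,T].
\]
Consequently, the event in $\Omega$ that $u\in C([0,T];C^1(\T))$ and
$\int_0^T(2E_t-\|u\|^2)\dd t=0$ has probability one. It is measurable because
the image of a Polish space under a continuous injection into a Polish space is
Borel \cite[Theorem 15.1]{Ke}. On this event $\V=(\delta_u,0,0)$ in $Q_T$, so
by (g) the process $u$ is a strong solution up to $T$. The same is then true of
$u\circ\Theta^1$ on $\Omega^1$. A second application of Theorem~\ref{thm:path}
gives $(u^1,\V^1)=(u,\V)\circ\Theta^1$ on $[0,T]$. Both pairs in the statement
therefore have the law of $(u,\V)$.
\end{proof}

\end{document}
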